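\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WH}{W^{(H)}}
\newcommand{\SH}{S^{(H)}}
\newcommand{\BmH}{B_m^{(H)}}
\newcommand{\half}{\frac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wk}[1]{\,{:}\,#1\,{:}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Best Possible Rate of Strong Approximation of Fractional Brownian Motion by Moving Averages of Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Szabados (2001) approximated fractional Brownian motion with Hurst parameter $H$ by moving averages of simple random walks. With $N$ steps he obtained the almost sure uniform rate $O(N^{-\min(H,\half)}\log N)$, and he conjectured that the best possible rate is $O(N^{-H}\log N)$.

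We prove that the best possible rate is $N^{-H}(\log N)^{H+\half}$ for every $H\in(0,1)$. So the conjectured power of $N$ is correct, while the conjectured logarithm is too small for $H>\half$ and too large for $H<\half$. The rate is attained, for all $H$ at once, by a coupling built from a heat flow. For $H>\half$ the upper bound extends to all steps with finite moment generating function near the origin and third moment zero.

We also find the exact error of the elementary approximation by nested random walks, which was known to converge only for $H>\frac14$. It converges for every $H\in(0,1)$, and its error divided by $N^{-H/2}(\log N)^{\half}$ has an explicit limit law.
\end{abstract}

\section{Fractional Brownian motion}

Fractional Brownian motion (fBM) with Hurst parameter $H\in(0,1)$ is the continuous centered Gaussian process that starts from $0$ and satisfies $\E(\WH(t)-\WH(s))^2=c_H^2|t-s|^{2H}$. Mandelbrot and Van Ness (1968) expressed it through a two-sided Brownian motion (BM) $W$. Put $\beta=H-\half$, let $\kappa(u)=u^\beta/\Gamma(H+\half)$ for $u>0$, and let $\kappa(u)=0$ for $u\le0$. Then
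\begin{equation}
\WH(t)=\int_{-\infty}^t h(s,t)\di W(s),\qquad h(s,t)=\kappa(t-s)-\kappa(-s). \label{eq:fbm}
\end{equation}
This formula fixes the constant $c_H>0$ for the whole paper.

The integral can be read pathwise, as an improper Stieltjes integral. Indeed, if $|\beta|<\alpha<\half$ and $f$ has $\alpha$-H\"older constant $[f]_\alpha$ on $[a,t]$, integration by parts gives
\begin{equation}
\Big|\int_a^t\kappa(t-s)\di f(s)\Big|\le C[f]_\alpha(t-a)^{\alpha+\beta}. \label{eq:holder}
\end{equation}
At $-\infty$ one integrates by parts too, using $h=O(|s|^{\beta-1})$, $\partial_sh=O(|s|^{\beta-2})$ and $W(s)=O(|s|^{\half+\eps})$. Thus (\ref{eq:fbm}) holds a.s.\ for all $t$ simultaneously, and in particular at random times.

In the sequel $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and always $p\ge2$. Positive constants $C,c$ may depend on $H$, on the law of the steps and on an auxiliary parameter $\eps$. They depend on $p$ only when written $C_p$. If the $\xi_j$ are independent, centered and bounded by $1$, and the family $(c_j)$ is independent of them, then Hoeffding's and Minkowski's inequalities give
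\begin{equation}
\Big\|\sum_jc_j\xi_j\Big\|_p\le C\sqrt p\,\Big(\sum_j\|c_j\|_p^2\Big)^{\half}. \label{eq:hoef}
\end{equation}

We need three standard Gaussian facts. First, the correlation of two increments of fBM of length $d$ tends to $0$ when their distance divided by $d$ tends to infinity. Second, by Fernique's theorem,
\begin{equation}
\|\omega_k\|_p\le C\sqrt p,\qquad\text{where }\omega_k=\max_{k\le t\le k+1}|\WH(t)-\WH(k)|. \label{eq:omega}
\end{equation}
The third is the next lemma.

\begin{lem}\label{le:max}
Let $0<b<a$ and $0\le\rho_N\to0$. If $\xi_1,\dots,\xi_J$ are jointly Gaussian standard normal variables, $J\ge N^a$, and their pairwise correlations are at most $\rho_N$, then $\Pb\{\max_j\xi_j\le(2b\log N)^{\half}\}=O(N^{-3})$.
\end{lem}

\begin{proof}
By Slepian's inequality we may assume $\xi_j=\sqrt{\rho_N}\,g_0+\sqrt{1-\rho_N}\,g_j$ with independent standard normal $g_j$. Take $b'\in(b,a)$. Then $\Pb\{g_0<-(6\log N)^{\half}\}\le N^{-3}$, and $\Pb\{\max_{j\ge1}g_j\le(2b'\log N)^{\half}\}\le\exp(-cN^{a-b'}/\sqrt{\log N})$.
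\end{proof}

\section{Moving averages of random walks}

Let $X_r$ $(r\in\Z)$ be i.i.d.\ with mean $0$ and variance $1$. We regard $X_r$ as the step made by a random walk (RW) during $[r,r+1]$. The RW is \emph{simple} if $X_r=\pm1$. The discrete counterpart of (\ref{eq:fbm}) is
\begin{equation}
\SH(k)=\sum_{r<k}h(r,k)X_r\qquad(k=0,1,2,\dots), \label{eq:SH}
\end{equation}
interpolated linearly between the integers. Its error is
\[ \Delta_N=\max_{0\le t\le N}|\SH(t)-\WH(t)|. \]
On $[k,k+1]$ the error exceeds the larger of its two endpoint values by at most $2\omega_k$.

Given a RW for each $m\ge0$, with moving average $\SH_m$, the $m$th approximation of fBM in Szabados (2001) is
\[ \BmH(t)=4^{-mH}\SH_m(4^mt). \]
We consider it on $[0,K]$, where $K$ is a positive integer, and write $N=K4^m$. Its maximal error on $[0,K]$ equals $4^{-mH}\Delta_N$, where $\Delta_N$ is computed from the $m$th RW and the BM $2^mW(4^{-m}t)$.

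Szabados (2001) studied two choices of simple RWs. For the nested RWs of Knight, R\'ev\'esz and Szabados (1996) he proved the rate $O(N^{-\min(H-\frac14,\frac14)}\log N)$ when $H>\frac14$. For the RWs of Koml\'os, Major and Tusn\'ady (1975, 1976), abbreviated KMT, he proved the rate $O(N^{-\min(H,\half)}\log N)$. He conjectured that the best rate is $O(N^{-H}\log N)$. Konstantopoulos and Sakhanenko (2004) treated general weights and steps for $H>\half$, and also drew their rates from the KMT approximation. Ohashi and de Souza (2020) approximated fBM with any $H<\half$ from an embedded RW, but their scheme uses the hitting times as well as the steps. We know of no earlier coupling that takes these moving averages below the rate $N^{-\half}$.

Section~\ref{se:nested} shows that the nested RWs give convergence for all $H$, with the exponent $H/2$. This is larger than $\min(H-\frac14,\frac14)$ whenever $H\ne\half$. Section~\ref{se:flow} constructs a coupling that replaces the KMT approximation. The main result is in Section~\ref{se:rate}: this coupling has the rate $N^{-H}(\log N)^{H+\half}$ (Theorem~\ref{th:upper}), and no coupling does better (Theorem~\ref{th:lower}). Section~\ref{se:general} treats unbounded steps.

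\section{Convergence of the nested approximation}\label{se:nested}

The construction in Szabados (1996) yields piecewise linear simple RWs $B_m(t)$, $t\ge0$, with time step $4^{-m}$ and space step $2^{-m}$. We use only two of its properties.
\begin{itemize}
\item[(i)] The successive distinct points of $2^{-m}\Z$ visited by $B_{m+1}$ are $B_m(k4^{-m})$, $k\ge0$.
\item[(ii)] Almost surely, $B_m$ converges to a BM $W$ uniformly on compacts.
\end{itemize}
An independent copy is used for negative times. Let $s_m(0)=0$, and let $s_m(k+1)$ be the first time after $s_m(k)$ when $|W-W(s_m(k))|=2^{-m}$. For $k<0$ define $s_m(k)$ in the same way, going backwards from $0$.

The construction is known to be asymptotically equivalent to this Skorohod embedding. In fact, almost surely,
\begin{equation}
B_m(k4^{-m})=W(s_m(k))\qquad(m\ge0,\ k\in\Z). \label{eq:skor}
\end{equation}
To see this for $k\ge0$, note that by induction (i) holds with $B_{m+1}$ replaced by any $B_n$, $n>m$. Almost surely $W$ passes strictly beyond the level $W(s_m(k))$ immediately after each time $s_m(k)$. Hence (ii) and induction on $k$ show that the $k$th visit of $B_n$ occurs at a time tending to $s_m(k)$ and, for large $n$, at the point $W(s_m(k))$. The case $k<0$ is symmetric.

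By scaling it is enough to study $m=0$. So in this section $\tau_k=s_0(k)$ and $X_r=W(\tau_{r+1})-W(\tau_r)$. The differences $\tau_{r+1}-\tau_r$ are i.i.d., with mean $1$, variance $\frac23$, an exponential tail and finite negative moments of all orders. If $T$ is a nonempty sum of $u$ or $u-1$ of them, the Marcinkiewicz--Zygmund and Jensen inequalities give
\begin{equation}
\|T-u\|_p\le C_p\sqrt u,\qquad\|T/u\|_p+\|u/T\|_p\le C_p. \label{eq:T}
\end{equation}
The key step is to compare $\SH(k)$ with fBM at time $\tau_k$ rather than at time $k$.

\begin{lem}\label{le:time}
For $k\ge1$ we have $\|\SH(k)-\WH(\tau_k)\|_p\le C_pk^{\beta_+}$, where $\beta_+=\max(\beta,0)$.
\end{lem}

\begin{proof}
For $\beta=0$ the difference vanishes, so let $\beta\ne0$. On $[\tau_r,\tau_{r+1}]$ write $W(s)-W(\tau_r)=X_rf_r(s)$. The function $f_r$ goes from $0$ to $1$, and $|f_r|\le2$. The pieces of $W$ are independent and symmetric, so the signs $(X_r)$ are independent of the family $(\tau_r,f_r)_{r\in\Z}$. By (\ref{eq:fbm}),
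\[ \WH(\tau_k)-\SH(k)=\sum_{r<k}d_rX_r,\qquad d_r=\int_{\tau_r}^{\tau_{r+1}}[h(s,\tau_k)-h(r,k)]\di f_r(s). \]
By (\ref{eq:hoef}) it suffices to show that $\sum_r\|d_r\|_p^2\le C_pk^{2\beta_+}$. If $r\notin\{-1,k-1\}$, then $h(\cdot,\tau_k)$ is smooth and monotone on $[\tau_r,\tau_{r+1}]$, and integration by parts gives
\begin{equation}
|d_r|\le5\max_{j\in\{r,r+1\}}|h(\tau_j,\tau_k)-h(r,k)|. \label{eq:dr}
\end{equation}

\emph{(a) The terms with $r\ge-k$, $r\notin\{-1,k-1\}$.}
The mean value theorem, H\"older's inequality and (\ref{eq:T}) give $\|\kappa(T)-\kappa(u)\|_p\le C_pu^{\beta-\half}$. Apply this in (\ref{eq:dr}) with $u=k-r$ and, if $r<0$, also with $u=-r$. These terms contribute at most $C_p\sum_{u=1}^{2k}u^{2\beta-1}\le C_pk^{2\beta_+}$.

\emph{(b) The terms with $r=-u<-k$.}
For $x,y>0$ we have $|\partial_xh(-x,y)|\le Cyx^{\beta-2}$ and $|\partial_yh(-x,y)|\le Cx^{\beta-1}$. In the same way as in (a),
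\[ \|d_r\|_p\le C_p(ku^{\beta-\frac32}+k^{\half}u^{\beta-1})\le C_pk^{\half}u^{\beta-1}. \]
As $\beta<\half$, the squares add up to at most $C_pk^{2\beta}$.

\emph{(c) The two remaining terms.}
The length of a piece and $[f_r]_\alpha$ have all moments. By (\ref{eq:holder}), the integral of $\kappa(\tau_k-s)$ over piece $k-1$ and that of $\kappa(-s)$ over piece $-1$ have norm at most $C_p$. The integral of $\kappa(\tau_k-s)$ over piece $-1$ has norm at most $C_pk^\beta$, by integration by parts and (\ref{eq:T}). Finally, $|h(r,k)|\le Ck^{\beta_+}$ for both values of $r$.
\end{proof}

The error is therefore governed by the largest time lag,
\[ \Lambda_m=\max_{0\le k\le N}|s_m(k)-k4^{-m}|. \]
For $H=\half$ this phenomenon goes back to Kiefer (1969); see also Deheuvels and Mason (1990).

\begin{thm}\label{th:nested}
For every $H\in(0,1)$ the nested approximations satisfy, almost surely as $m\to\infty$,
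\[ \max_{0\le t\le K}|\BmH(t)-\WH(t)|\sim c_H\Lambda_m^H(\log N)^{\half}. \]
This error is a.s.\ $O(N^{-H/2}(\log N)^{\half}(\log\log N)^{H/2})$. Divided by $N^{-H/2}(\log N)^{\half}$, it converges in distribution to $c_H\big(K\sqrt{2/3}\,\max_{0\le t\le1}|W(t)|\big)^H$.
\end{thm}

\begin{proof}
Put $L=\log N$ and $\Lambda=\max_{0\le k\le N}|\tau_k-k|$. Since $\beta_+<H/2$, every small $\eps>0$ satisfies $\beta_++\eps<H(\half-\eps)$. Fix such an $\eps<1/20$ and let $g=N^{\half-2\eps}$. Call an event \emph{likely} if its complement has probability $O(N^{-c})$. The following events are likely:
\begin{gather*}
N^{\half-\eps}\le\Lambda\le N^{\half+\eps},\qquad\max_{k\le N}|\SH(k)-\WH(\tau_k)|\le N^{\beta_++\eps},\\
|(\tau_k-k)-(\tau_j-j)|\le g\quad\text{for }0\le j,k\le N,\ |k-j|\le N^{1-6\eps},\\
|\WH(t)-\WH(s)|\le C(1+|t-s|)^H\sqrt L\quad\text{for }0\le s,t\le2N.
\end{gather*}
The lower bound on $\Lambda$ follows from the Berry--Esseen theorem. The other bounds follow by union bounds from (\ref{eq:T}) and Lemma~\ref{le:time} with a large $p$, and from Gaussian tails and (\ref{eq:omega}). On these events
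\[ \Delta_N=\max_{k\le N}|\WH(\tau_k)-\WH(k)|+o(\Lambda^H\sqrt L), \]
and moving a time argument by $O(g)$ changes $\WH$ by $o(\Lambda^H\sqrt L)$.

\emph{(a) Upper bound.}
There are $O(N^{\half+5\eps})$ pairs $s,t\in g\Z\cap[0,2N]$ with $|t-s|\le2N^{\half+\eps}$. So it is likely that all of them satisfy $|\WH(t)-\WH(s)|\le c_H|t-s|^H\sqrt{(1+12\eps)L}$. Rounding $k$ and $\tau_k$ down to $g\Z$ gives $\Delta_N\le(\sqrt{1+12\eps}+o(1))c_H\Lambda^H\sqrt L$.

\emph{(b) Lower bound.}
Let $d$ be an integer with $1\le|d|\le2N^{\half+\eps}$, and let $I\subset[0,N]$ consist of $\lfloor N^{1-6\eps}\rfloor$ consecutive integers. One can choose at least $N^{\half-9\eps}$ points $k$ with $k,k+d\in I$, at distances at least $N^{\half+2\eps}$ from each other. By Lemma~\ref{le:max}, except with probability $O(N^{-3})$, one of them satisfies
\[ |\WH(k+d)-\WH(k)|\ge c_H|d|^H\sqrt{(1-20\eps)L}. \]
Hence it is likely that this happens for every pair $(d,I)$. Now take $j$ with $|\tau_j-j|=\Lambda$, take $d=\lfloor\tau_j-j\rfloor$, and take $I$ containing $j$. Then $|\tau_k-(k+d)|\le g+1$ for $k\in I$, so $\Delta_N\ge(\sqrt{1-20\eps}-o(1))c_H\Lambda^H\sqrt L$.

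By (\ref{eq:skor}), scaling and the Borel--Cantelli lemma along $N=K4^m$, the first assertion follows on letting $\eps\to0$. Bernstein's maximal inequality gives $\Pb\{\Lambda>C\sqrt{N\log L}\}=O(L^{-2})$, which is summable in $m$ and proves the second. The third follows from Donsker's theorem for $\tau_k-k$.
\end{proof}

\section{Improved construction using a heat flow}\label{se:flow}

We move the steps to Gaussian variables along the deterministic flow associated with an Ornstein--Uhlenbeck process. Such flows were used for transport bounds by Otto and Villani (2000). Their velocity was estimated by Stein's method in Ledoux, Nourdin and Peccati (2015), Bonis (2020), and Fang and Koike (2023). Chatterjee (2012) proved the KMT theorem for the simple RW by a different, recursive use of Stein's method. Here the drift of the process is the discrete Laplacian. As a result, the flow acts at time $t$ on the spatial scale $\sqrt t$, and its velocity can be estimated by exchanging pairs of steps.

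On $\Z$, or on the cycle $\Z/M\Z$ with $M\ge100$, define the commuting operators
\[ (Dx)_i=x_{i+1}-x_i,\qquad A=D^*D,\qquad P_t=e^{-tA}. \]
We write $|x|$, $|x|_1$, $|x|_\infty$ for the $\ell^2$, $\ell^1$, $\ell^\infty$ norms, and $e_i$ for the unit vectors. From now on
\[ n=\lceil\sqrt t\,\rceil. \]

On the cycle, let $X$ be a vector of i.i.d.\ steps and let $G$ be an independent standard normal vector. Let $\Pi$ be the orthogonal projection onto the space $\R^M_0$ of vectors with zero sum, and put $Z=\Pi G$. Let $R=(e^{2tA}-I)^{-\half}$ on $\R_0^M$, and $R=0$ on the constants. For $0<t\le M$ and a vector $v$, set
\begin{equation}
U=RX+Z,\quad\eta=RZ,\quad w=DP_tv,\quad V_t=\E\big[\ip{w,D(X-\eta)}\bigm|U\big]. \label{eq:V}
\end{equation}
A finitely supported $v$ on $\Z$ is regarded as a vector on every large cycle.

\begin{lem}\label{le:flow}
The i.i.d.\ steps $(X_r)_{r\in\Z}$ can be coupled with i.i.d.\ standard normal variables $(G_r)_{r\in\Z}$ so that for every finitely supported $v$ and every $p$,
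\[ \|\ip{v,X-G}\|_p\le\limsup_{M\to\infty}\int_{1/M}^M\|V_t\|_p\di t. \]
\end{lem}

\begin{proof}
On the cycle put $Y_t=P_t\Pi X+(I-P_{2t})^{\half}Z=(I-P_{2t})^{\half}U$. It has the law at time $t$ of the diffusion $\mathrm dY=-AY\di t+\sqrt{2A}\di B$ in $\R_0^M$ started from $\Pi X$. Its density $\rho_t$ is smooth and positive, and the Fokker--Planck equation reads
\[ \partial_t\rho_t+\operatorname{div}(b_t\rho_t)=0,\qquad b_t(y)=-A(y+\nabla\log\rho_t(y)). \]
Differentiating the Gaussian mixture gives $\nabla\log\rho_t(Y_t)=-(I-P_{2t})^{-\half}\E[Z\mid U]$. Therefore $b_t(Y_t)=-AP_t\E[X-\eta\mid U]$, that is, $\ip{v,b_t(Y_t)}=-V_t$.

For $t\in[1/M,M]$ the field $b_t$ is smooth and $\E|b_t(Y_t)|$ is bounded. Under these conditions the equation $\dot y_t=b_t(y_t)$, started from $y_{1/M}=Y_{1/M}$, a.s.\ has a solution on the whole interval, and $y_t$ has density $\rho_t$ (Ambrosio, Gigli and Savar\'e 2008, Proposition 8.1.8). By Minkowski's inequality,
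\[ \|\ip{v,y_{1/M}-y_M}\|_p\le\int_{1/M}^M\|V_t\|_p\di t. \]

The eigenvalues of $A$ are $\lambda_j=4\sin^2(\pi j/M)$, and
\begin{equation}
\frac1M\sum_{j=1}^{M-1}e^{-t\lambda_j}\le2\int_0^\infty e^{-16tx^2}\di x\le t^{-\half}. \label{eq:trace}
\end{equation}
Computing traces, we find that each coordinate of $Y_{1/M}-X$ has second moment $O(1/M)$, and each coordinate of $Y_M-G$ has second moment $O(M^{-\half})$. Extend $(y_{1/M},y_M)$ periodically to $\Z$. These pairs are tight in the product topology, and any subsequential limit in law has the required marginals. The inequality passes to the limit by Fatou's lemma.
\end{proof}

To estimate $V_t$, note first that the spectral theorem bounds the operator norms on $\ell^2$:
\begin{equation}
\|DP_t\|\le C/n,\qquad\|DR\|\le t^{-\half}. \label{eq:op}
\end{equation}
For a lag $1\le\ell<M$ put
\[ \delta_j^\ell=X_{j+\ell}-X_j,\qquad\zeta_j^\ell=\eta_{j+\ell}-\eta_j=\ip{a_j^\ell,Z},\qquad\sigma_\ell=|a_j^\ell|, \]
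where $a_j^\ell=R(e_{j+\ell}-e_j)=(DR)^*\mathbf 1_{[j,j+\ell)}$. Since $e^{2x}-1\ge2xe^x$, (\ref{eq:trace}) gives
\[ \sigma_1^2=\frac1M\sum_{j=1}^{M-1}\frac{\lambda_j}{e^{2t\lambda_j}-1}\le t^{-\frac32}. \]
Together with (\ref{eq:op}) and $\sigma_\ell\le\ell\sigma_1$, this shows that for $t\ge1$ and real $x_j$,
\begin{equation}
\sigma_\ell\le C\min\Big(\frac{\ell}{n^{3/2}},\frac{\sqrt\ell}{n}\Big),\qquad\Big|\sum_jx_ja_j^\ell\Big|\le\frac{C\ell}{n}|x|. \label{eq:sigma}
\end{equation}

We use Wick products with respect to $Z$, treating functions of $X$ as constants. A \emph{linear form} is a variable $\gamma=\ip{a,Z}$ with deterministic $a\in\R^M_0$. Then $\wk{e^\gamma}=e^{\gamma-|a|^2/2}=\sum_k\wk{\gamma^k}/k!$, and Wick products are the derivatives of this expression in $a$ at $0$. The Wick isometry and Gaussian hypercontractivity (Janson 1997, Chapters 3 and 5) give
\begin{equation}
\Big\|\sum_j\wk{\ip{a_{j1},Z}\cdots\ip{a_{jk},Z}}\Big\|_p\le p^{k/2}\sqrt{k!}\,\Big|\sum_ja_{j1}\otimes\dots\otimes a_{jk}\Big|. \label{eq:wick}
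\end{equation}
Write $\xi\equiv\xi'$ when $\E[\xi-\xi'\mid U]=0$. Conditional expectation contracts $L^p$, so $\|V_t\|_p\le\|\xi\|_p$ for any $\xi\equiv\ip{w,D(X-\eta)}$.

\begin{lem}\label{le:swap}
Suppose that the steps are bounded and $1\le t\le M$. Fix $\ell$ and omit it from $\delta_j^\ell,\zeta_j^\ell,a_j^\ell$. Let the $\gamma_j$ be all constants (then put $d=0$) or all linear forms (then put $d=1$), and let $\|\gamma\|^2=\sum_j\E\gamma_j^2$.

\emph{(a)} If a bounded function $F(X)$ changes sign when $X_j$ and $X_{j+\ell}$ are exchanged, then for every polynomial $q$,
\[ F(X)\wk{\gamma_jq(\zeta_j)(1+e^{-\delta_j\zeta_j})}\equiv0. \]

\emph{(b)} If $\theta$ is a bounded function, $\bar\theta=\E\theta(X_0,X_1)$ and $k\ge1$, then
\begin{multline*}
\Big\|\sum_j\theta(X_j,X_{j+\ell})\wk{\gamma_j(\zeta_j)^k}\Big\|_p\\
\le C\sqrt{(k+1)!}\;p^{\frac{k+d}2}\sigma_\ell^{k-1}\|\gamma\|\Big(\sqrt p\,\sigma_\ell\sup|\theta|+\frac\ell n|\bar\theta|\Big).
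\end{multline*}
\end{lem}

\begin{proof}
(a) The exchange preserves the law of $X$ and turns $RX$ into $RX-\delta_ja_j$. For bounded measurable $g$, two applications of the Cameron--Martin formula give
\begin{align*}
\E\big[F\wk{e^{\ip{a,Z}}}g(U)\big]&=\E[F\,g(U+a)]=-\E[F\,g(U+a-\delta_ja_j)]\\
&=-\E\big[F\wk{e^{\ip{a,Z}-\delta_j\zeta_j}}g(U)\big].
\end{align*}
Now differentiate in $a$ at $0$. All the series converge in $L^p$ by (\ref{eq:wick}).

(b) Write $\theta=(\theta-\bar\theta)+\bar\theta$. Each pair $\{j,j+\ell\}$ meets at most two others, so the indices split into three classes of disjoint pairs. For $\theta-\bar\theta$, apply (\ref{eq:hoef}) in each class and (\ref{eq:wick}) to each coefficient. For $\bar\theta$, apply (\ref{eq:wick}) to the whole sum, and use
\[ \Big|\sum_jb_j\otimes a_j\Big|\le\frac{C\ell}n\Big(\sum_j|b_j|^2\Big)^{\half}. \]
This holds for arbitrary tensors $b_j$, by (\ref{eq:sigma}) applied to each of their coordinates.
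\end{proof}

The next lemma is the central estimate. For $0<\eps\le\half$ put
\[ \psi_p(t)=\sqrt{p/t}\;\min(1,p/\sqrt t)^{1-\eps}. \]

\begin{lem}\label{le:main}
If the steps are bounded and $\E X_0^3=0$, then $\|V_t\|_p\le C\psi_p(t)|DP_{t/2}v|$ for $0<t\le M$, with $C$ independent of $M$.
\end{lem}

\begin{proof}
By (\ref{eq:hoef}) and (\ref{eq:op}),
\begin{equation}
\|V_t\|_p\le C\sqrt p\,\big(|D^*w|+|(DR)^*w|\big)\le C\sqrt{p/t}\;|DP_{t/2}v|. \label{eq:crude}
\end{equation}
This settles the case $t\le p^2$. So assume $n\ge p$. As $|w|\le|DP_{t/2}v|$, it is enough to prove
\begin{equation}
\|V_t\|_p\le Cp^{\frac32}n^{-2}(n/p)^\eps|w|. \label{eq:goal}
\end{equation}
Write $\delta_i,\zeta_i$ for $\delta_i^1,\zeta_i^1$, so that $V_t\equiv\sum_iw_i(\delta_i-\zeta_i)$. We shall sum several series over $k$. Each is bounded by a constant times its first term, because $\sum_kz^k\sqrt{(k+1)!}/k!$ is entire and the relevant $z$ stays bounded.

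\emph{(a) Exchange of neighbors.}
Lemma~\ref{le:swap}(a) with $F=\delta_i$ gives
\[ \delta_i\equiv\tfrac12\delta_i\wk{(1-e^{-\delta_i\zeta_i})}=\tfrac12(\delta_i)^2\zeta_i+\sum_{k\ge2}\frac{(-\delta_i)^{k+1}}{2\,k!}\wk{(\zeta_i)^k}. \]
Here $\sqrt p\,\sigma_1\le C/n$. By Lemma~\ref{le:swap}(b) with $\gamma_i=w_i$, the terms with $k\ge2$ contribute at most $Cp\sigma_1n^{-1}|w|\le Cpn^{-\frac52}|w|$. With $\phi_i=X_i^2-1$, what remains is
\begin{equation}
-\sum_iw_iX_iX_{i+1}\zeta_i+\half\sum_iw_i\zeta_i(\phi_i+\phi_{i+1}). \label{eq:two}
\end{equation}

\emph{(b) The first sum in (\ref{eq:two}).}
For $1\le\ell\le n$ apply Lemma~\ref{le:swap}(a) to the sites $i+1$ and $i+1+\ell$, with $F=X_i\delta_{i+1}^\ell$ and the linear form $\zeta_i$. Averaging over $\ell$, we get $X_iX_{i+1}\zeta_i\equiv X_i\xi_i$, where
\[ \xi_i=\frac{\zeta_i}n\sum_{\ell=1}^nX_{i+1+\ell}-\frac1{2n}\sum_{\ell=1}^n\delta_{i+1}^\ell\wk{\zeta_i\big(1-e^{-\delta_{i+1}^\ell\zeta_{i+1}^\ell}\big)}. \]
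For these lags $\sigma_\ell\le Cn^{-\half}$. So (\ref{eq:hoef}) and (\ref{eq:wick}) give
\[ \|\xi_i\|_p\le C\sqrt p\,\sigma_1\sqrt{p/n}\le Cpn^{-2}. \]
The variable $\xi_i$ depends only on $Z$ and $X_{i+1},\dots,X_{i+n+1}$. Cut the cycle into two arcs of at most $\lceil M/2\rceil$ sites. An arc extended by $n+1$ sites does not overlap itself. Hence on each arc the terms $w_iX_i\xi_i$, taken in decreasing order of $i$, are martingale differences. Martingale differences $d_i$ satisfy $\|\sum d_i\|_p^2\le(p-1)\sum\|d_i\|_p^2$ (Rio 2009). Thus
\[ \Big\|\sum_iw_iX_i\xi_i\Big\|_p\le Cp^{\frac32}n^{-2}|w|. \]
For the simple RW we have $\phi_i=0$, and the proof is complete.

\emph{(c) The second sum in (\ref{eq:two}).}
We average over blocks of doubling length, a device familiar from Gon\c calves and Jara (2014). Put
\[ \gamma_j^\ell=\frac1\ell\sum_{i=j-\ell+1}^jw_i\zeta_i,\qquad Q_\ell=\sum_j\gamma_j^\ell\phi_j. \]
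The sum in question is $Q_2$, and $Q_{2\ell}-Q_\ell=\half\sum_j\gamma_j^\ell(\phi_{j+\ell}-\phi_j)$. By convexity and by (\ref{eq:op}), for $\ell\le M$,
\begin{equation}
\|\gamma^\ell\|\le C\min(n^{-\frac32},n^{-1}\ell^{-\half})|w|. \label{eq:gamma}
\end{equation}
Let $x=(p/n)^\eps$, and let $\ell_*$ be the largest power of $2$ not exceeding $x^2n^2/p$. Then $2\le\ell_*\le M$. By (\ref{eq:hoef}),
\[ \|Q_{\ell_*}\|_p\le Cp\|\gamma^{\ell_*}\|\le Cp^{\frac32}n^{-2}x^{-1}|w|, \]
which agrees with (\ref{eq:goal}).

Now let $\ell<\ell_*$, and write $F=\phi_{j+\ell}-\phi_j$ and $\delta=\delta_j^\ell$. We have $\E F=\E\delta=0$, $\E\delta^2=2$ and $\E F\delta=2\E X_0^3=0$. So the ratio $\E[Fe^{-\delta z}]/\E[\delta e^{-\delta z}]$ is analytic near $z=0$ and vanishes at $0$. Let $q$ be its Taylor polynomial of degree $k_0=\lceil1/\eps\rceil$, and expand
\[ \Theta(z)=F-\tfrac12(F-q(z)\delta)(1+e^{-\delta z})=\sum_{k\ge1}\theta_k(X_j,X_{j+\ell})z^k. \]
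There is no constant term because $q(0)=0$. Moreover $|\theta_k|\le C^k/k!$, and $\bar\theta_k=0$ for $k\le k_0$ by the choice of $q$. Lemma~\ref{le:swap}(a), applied to $F$ and to $\delta$, gives $\gamma_j^\ell F\equiv\wk{\gamma_j^\ell\Theta(\zeta_j^\ell)}$. Since $\sqrt p\,\sigma_\ell\le C\sqrt{p\ell}/n\le Cx\le C$, Lemma~\ref{le:swap}(b), (\ref{eq:sigma}) and (\ref{eq:gamma}) yield
\[ \big\|\E[Q_{2\ell}-Q_\ell\mid U]\big\|_p\le C\frac{p^{3/2}}{n^2}\min\Big(\frac\ell n,1\Big)|w|+C\frac{\sqrt p}n\Big(\frac{\sqrt{p\ell}}n\Big)^{k_0}|w|. \]
Sum over $\ell=2,4,\dots,\ell_*/2$. As $\ell_*/n\le n/p$ and $x^{k_0}\le p/n$, the total is at most $Cp^{\frac32}n^{-2}(1+\log(n/p))|w|$. This proves (\ref{eq:goal}).
\end{proof}

\begin{thm}\label{th:weights}
Suppose that the steps are bounded and $\E X_0^3=0$. The coupling of Lemma~\ref{le:flow} satisfies, for all $v\in\ell^2(\Z)$, $p\ge2$ and $0<\eps\le\half$,
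\[ \|\ip{v,X-G}\|_p\le C\int_0^\infty\psi_p(t)\,|DP_{t/2}v|\di t, \]
where $C$ depends only on $\eps$ and on the law of the steps.
\end{thm}

\begin{proof}
Let $v$ be finitely supported. By Parseval's formula, $|DP_{t/2}v|^2$ on the cycle is a Riemann sum converging to the same quantity on $\Z$. Also $|DP_{t/2}v|\le C|v|/n$, and $\psi_p(t)/n$ is integrable over $t>0$. So Lemmas~\ref{le:flow} and \ref{le:main} and dominated convergence give the inequality. Both of its sides are continuous seminorms on $\ell^2(\Z)$.
\end{proof}

\section{The best possible rate}\label{se:rate}

Let $v_k(r)=h(r,k)$, so that $\SH(k)=\ip{v_k,X}$. The kernel of $P_t$ on $\Z$ is a symmetric unimodal probability distribution with maximum at most $C/n$. Hence $DP_t$ has norm at most $C/n$ on $\ell^1$ too. By periodization the same holds on the cycle.

\begin{lem}\label{le:kernel}
Uniformly in $k\ge0$ and $t>0$,
\[ |DP_tv_k|\le Ct^{(H-1)/2},\qquad|AP_tv_k|_1\le Ct^{(\beta-1)/2}. \]
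\end{lem}

\begin{proof}
On $\Z$ write $\kappa=\kappa_1+\kappa_2$, where $\kappa_2(u)=u\kappa(n)/n$ for $0\le u\le n$ and $\kappa_2=\kappa$ elsewhere. Since $|\beta|<\half$,
\[ |\kappa_1|\le Cn^H,\quad|D\kappa_2|\le Cn^{H-1},\quad|\kappa_1|_1\le Cn^{\beta+1},\quad|A\kappa_2|_1\le Cn^{\beta-1}. \]
Split $v_k=\kappa(k-\cdot)-\kappa(-\cdot)$ accordingly. On the first part use the bound $C/n$ for $DP_t$ and the bound $C/n^2$ for $AP_t=D^*P_{t/2}DP_{t/2}$. On the second part use that $P_t$ is a contraction.
\end{proof}

\begin{thm}\label{th:upper}
Let the RW be simple or, more generally, let it have bounded steps with $\E X_0^3=0$. It can be coupled with a BM so that for every $H\in(0,1)$,
\begin{gather}
\sup_{t\ge0}\|\SH(t)-\WH(t)\|_p\le Cp^{H+\half}\qquad(p\ge2), \label{eq:mom}\\
\Pb\big\{\Delta_N>C(\log N+x)^{H+\half}\big\}\le e^{-x}\qquad(N\ge8,\ x\ge0). \label{eq:tail}
\end{gather}
Consequently, given a BM $W$, one can choose such RWs for $m=0,1,2,\dots$ on an extension of the probability space so that for every $H$ and $K$, almost surely,
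\begin{equation}
\max_{0\le t\le K}|\BmH(t)-\WH(t)|=O\big(N^{-H}(\log N)^{H+\half}\big). \label{eq:rate}
\end{equation}
\end{thm}

\begin{proof}
Take the coupling of Lemma~\ref{le:flow}, which does not depend on $H$. Using independent Brownian bridges, construct a BM with $W(r+1)-W(r)=G_r$. Theorem~\ref{th:weights} with $\eps=(1-H)/2$ and Lemma~\ref{le:kernel} give
\[ \|\ip{v_k,X-G}\|_p\le C\sqrt p\int_0^\infty t^{\frac H2-1}\min(1,p/\sqrt t)^{1-\eps}\di t\le Cp^{H+\half}. \]
The integral converges because $0<H<1-\eps$. The variable $\WH(k)-\ip{v_k,G}$ is centered normal, with variance at most $4\int_0^\infty(\kappa(u)-\kappa(\lceil u\rceil))^2\di u<\infty$. Together with (\ref{eq:omega}) this gives
\[ \Big\|\max_{k\le t\le k+1}|\SH(t)-\WH(t)|\Big\|_p\le Cp^{H+\half}\qquad(k\ge0), \]
and hence (\ref{eq:mom}). Markov's inequality with $p=\log N+x$ and a union bound give (\ref{eq:tail}).

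Finally, draw the $m$th RW from the conditional law of $X$ given the BM, evaluated at the path $2^mW(4^{-m}t)$. Then (\ref{eq:rate}) follows from (\ref{eq:tail}) with $x=\log N$ and the Borel--Cantelli lemma.
\end{proof}

For $H=\half$, (\ref{eq:tail}) is the KMT inequality for these steps, and (\ref{eq:mom}) adds that the distance between RW and BM has exponential tails uniformly in time. For every $H$, (\ref{eq:mom}) shows that at a fixed time the error of $\BmH$ is $O(N^{-H})$ in $L^p$, with no logarithm.

The matching lower bound comes from windows of logarithmic length, as in the argument of B\'artfai (1966) for ordinary BM. We use second differences, which make the kernel summable.

\begin{thm}\label{th:lower}
Let $H\in(0,1)$ and let the steps be bounded. There is $c>0$ such that, for every joint distribution of the RW and the fBM,
\[ \Pb\big\{\Delta_N\le c(\log N)^{H+\half}\big\}=O(N^{-3}). \]
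In particular, for every choice of the simple RWs, almost surely,
\[ \liminf_{m\to\infty}\frac{\max_{0\le t\le K}|\BmH(t)-\WH(t)|}{N^{-H}(\log N)^{H+\half}}\ge cK^H. \]
\end{thm}

\begin{proof}
For an integer $\ell\ge1$ write $\nabla_\ell^2f(k)=f(k+2\ell)-2f(k+\ell)+f(k)$. Since the steps are bounded,
\[ |\nabla_\ell^2\SH(k)|\le C\sum_{u\in\Z}|\nabla_\ell^2\kappa(u)|\le C\sum_{u=1}^{3\ell}u^\beta+C\ell^2\sum_{u>\ell}u^{\beta-2}\le C_1\ell^{H+\half}. \]
On the other hand, $\nabla_\ell^2\WH(k)$ is centered normal with variance $(4-4^H)c_H^2\ell^{2H}$. Let $\ell=\lceil a\log N\rceil$ with a fixed $a>0$, and let $k$ run over the multiples of $\lceil\sqrt N\rceil$ in $[0,N-2\ell]$. The correlations of these normal variables tend to $0$ uniformly. By Lemma~\ref{le:max}, except with probability $O(N^{-3})$, one of them exceeds $c_1\ell^H\sqrt{\log N}$. In that case
\[ 4\Delta_N\ge\ell^H\big(c_1\sqrt{\log N}-C_1\sqrt\ell\big). \]
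The constants $c_1,C_1$ do not depend on $a$, so a small $a$ proves the first claim. The second follows by scaling and the Borel--Cantelli lemma.
\end{proof}

Thus the conjectured rate $N^{-H}\log N$ can be beaten when $H<\half$. When $H>\half$ it is attained neither by the KMT approximation nor by any other coupling.

\section{Extension to unbounded steps}\label{se:general}

For $H>\half$, boundedness can be replaced by the hypothesis of the KMT theorem. The condition on the third moment cannot be dropped.

\begin{thm}\label{th:general}
Let $H\in(\half,1)$, and suppose that $\E e^{uX_0}<\infty$ for all $u$ near $0$. If $\E X_0^3=0$, then there are couplings satisfying (\ref{eq:mom}), (\ref{eq:tail}) and (\ref{eq:rate}). If $\E X_0^3\ne0$, then every coupling has $\E|\SH(N)-\WH(N)|\ge cN^{H-\half}$ for large $N$, so (\ref{eq:mom}) and (\ref{eq:tail}) fail.
\end{thm}

\begin{proof}
Assume $\E X_0^3=0$ in parts (a) and (b). By the proof of Theorem~\ref{th:upper}, we only need a coupling with $\|\ip{v_k,X-G}\|_p\le Cp^{\beta+1}$. We obtain it by gluing two couplings along an intermediate i.i.d.\ sequence $X'$.

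\emph{(a) Creating a normal component.}
Condition the law $\mu$ of the steps on small neighborhoods of two distinct points of its support. The mixtures of these two conditional laws with weights $(\frac14,\frac34)$ and $(\frac34,\frac14)$ have third central moments of opposite signs. So some mixture $\mu_0$ has third central moment zero. It has bounded support, some mean $x_0$ and some variance $s^2>0$, and $\mu=\alpha\mu_0+(1-\alpha)\mu_1$ for some $\alpha\in(0,1)$ and some law $\mu_1$.

Mark the sites independently with probability $\alpha$, and list the marked ones in increasing order as $r_j$, $j\in\Z$. At unmarked sites let $X_r=X'_r$ be independent with law $\mu_1$. Independently, let $(X^0,G^0)$ be the coupling of Theorem~\ref{th:weights} for the standardized $\mu_0$, and put $X_{r_j}=x_0+sX^0_j$ and $X'_{r_j}=x_0+sG^0_j$. Then $X$ is i.i.d.\ with law $\mu$, and $X'$ is i.i.d.\ with law
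\[ \mu'=\alpha\,\mathcal N(x_0,s^2)+(1-\alpha)\mu_1. \]
The laws $\mu$ and $\mu'$ have the same first three moments. Also $\ip{v_k,X-X'}=s\ip{\tilde v,X^0-G^0}$, where $\tilde v(j)=v_k(r_j)$.

Up to shifts and reflections, $D\tilde v$ is the difference of two sequences of the form $d_j=\kappa(u_j)-\kappa(u_{j-1})\ge0$, $j\ge1$. Here $u_0=0$, and $u_j\ge j$ is the distance from $k$, or from $0$, to the $j$th marked site on its left. The gaps $u_j-u_{j-1}$ are i.i.d.\ geometric. Cut the indices into blocks of length $n'=n+\lceil p\rceil$. A sum of $n'$ gaps has $L^p$ norm at most $Cn'$. So the sum $\Sigma_q$ of the $d_j$ over the $q$th block, $q\ge1$, satisfies $\|\Sigma_q\|_p\le C(n')^\beta q^{\beta-1}$. By unimodality, the maxima of the kernel of $P_t$ over consecutive blocks of length $n'$ add up to at most $C/n$. Hence
\[ |P_{t/2}d|^2=\ip{d,P_td}\le\frac Cn\sum_q\Sigma_q^2,\qquad\big\|\,|DP_{t/2}\tilde v|\,\big\|_p\le Ct^{-\frac14}(\sqrt t+p)^\beta. \]
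Apply Theorem~\ref{th:weights} given the marks, with $\eps=(1-H)/2$. Minkowski's inequality and the substitution $t=p^2t'$ give
\[ \|\ip{v_k,X-X'}\|_p\le C\int_0^\infty\psi_p(t)\,t^{-\frac14}(\sqrt t+p)^\beta\di t\le Cp^{\beta+1}. \]

\emph{(b) Steps with a normal component.}
Now let the steps in (\ref{eq:V}) have law $\mu'$. Realize them with independent marks, so that $X_j=x_0+sg_j$ at marked sites, with standard normal $g_j$. Let $M$ be large and put $u=AP_tv$, so that $V_t\equiv\ip{u,X-\eta}$. As $u$ has zero sum, $|u|_\infty\le|Du|_1$. Moreover,
\begin{equation}
|u|_1+n|Du|_1\le C|AP_{t/2}v|_1. \label{eq:u}
\end{equation}
For $t\le p^2$ we use (\ref{eq:crude}). By Bernstein's inequality it remains true with the extra term $Cp|u|_\infty$.

Let $t>p^2$, so that $n\ge p$. For a site $i$, let $J$ consist of the first $n$ marked sites after $i$, excluding $i$ itself. Let $\ell_i$ be the distance from $i$ to the last of them, and put
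\[ \tilde\eta_i=\eta_i+\frac1n\sum_{j\in J}(g_j/s-\eta_j). \]
If there are not enough marked sites, put $\ell_i=M$ and $\tilde\eta_i=\eta_i=M^{-1}\sum_j(\eta_i-\eta_j)$. Given the marks, Gaussian integration by parts shows that $g_j/s$ and $\eta_j$ both act on test functions of $U$ as the derivative in the direction $Re_j$. Hence $\tilde\eta_i\equiv\eta_i$. Given the marks, $\tilde\eta_i$ is centered normal, and by (\ref{eq:sigma}) its variance satisfies $\vartheta_i\le C(1/n+\ell_i/n^2)$. Comparison with a sum of $n$ geometric variables gives $\|\ell_i\|_p\le Cn$ and $\Pb\{\ell_i>C_1n\}\le Ce^{-cn}$ for a suitable $C_1$.

On the event $\{\ell_i\le C_1n\}$, condition on the marks at sites other than $i$, on the steps outside $J\cup\{i\}$, and on
\[ g_j+\frac{X_i}{sn}\quad(j\in J),\qquad Z+X_iR\Big(e_i-\frac1n\mathbf 1_J\Big). \]
These data determine $U$, and also $y_i=\tilde\eta_i+\vartheta_iX_i$. By Bayes' formula, the conditional law of $X_i$ is proportional to $e^{y_ix-\vartheta_ix^2/2}\mu'(\mathrm dx)$. Denote its mean by $\Psi(y_i,\vartheta_i)$. For a small $c_1>0$, the function $\Psi$ is smooth on $|y|\le c_1$, $0\le\vartheta\le C$. At the origin $\Psi=0$ and $\partial_y\Psi=1$, and $\partial_y^2\Psi=\partial_\vartheta\Psi=0$ because the third moment vanishes. So on the event $\mathcal A_i=\{\ell_i\le C_1n,\ |y_i|\le c_1\}$, the conditional mean of $X_i-\tilde\eta_i$ is
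\[ \xi_i:=(1+\vartheta_i)\Psi(y_i,\vartheta_i)-y_i=O(|y_i|^3+\vartheta_i|y_i|+\vartheta_i^2). \]
Off $\mathcal A_i$ put $\xi_i=X_i-\tilde\eta_i$. The data determine $\mathcal A_i$, so $X_i-\eta_i\equiv\xi_i$.

We have $\|y_i\mathbf 1_{\mathcal A_i}\|_{3p}\le C\sqrt{p/n}$, and therefore $\|\xi_i\mathbf 1_{\mathcal A_i}\|_p\le C(p/n)^{\frac32}$. Let $I$ be an arc of $n$ sites. The probability that $\mathcal A_i$ fails for some $i\in I$ is at most $Ce^{-cn}$. Also $\|\sum_{i\in I}|X_i-\tilde\eta_i|\,\|_{2p}\le Cn$, by Bernstein's inequality and the bound on $\vartheta_i$. H\"older's inequality now gives
\[ \Big\|\sum_{i\in I}|\xi_i|\Big\|_p\le Cn(p/n)^{\frac32}+Cne^{-cn/p}\le Cn(p/n)^{\frac32}. \]
Each site lies in $n$ of the $M$ arcs $I$, so
\[ \|V_t\|_p\le C(p/n)^{\frac32}\sum_I\max_{i\in I}|u_i|\le C(p/n)^{\frac32}(|u|_1+n|Du|_1). \]

Insert the bounds for the two ranges of $t$, and (\ref{eq:u}), into Lemma~\ref{le:flow}. Pass to the limit as in Theorem~\ref{th:weights}, noting that periodization does not increase $\ell^1$ norms. For finitely supported $v$ we get
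\begin{multline*}
\|\ip{v,X'-G}\|_p\le C\int_0^{p^2}\Big(\sqrt{p/t}\;|DP_{t/2}v|+\frac p{\sqrt t}|AP_{t/2}v|_1\Big)\di t\\
+C\int_{p^2}^\infty\Big(\frac p{\sqrt t}\Big)^{\frac32}|AP_{t/2}v|_1\di t.
\end{multline*}
Both sides are seminorms bounded by $C_p(|v|+|Dv|_1)$, so by truncation the inequality holds for $v=v_k$. Since $0<\beta<\half$, Lemma~\ref{le:kernel} then bounds the right side by $Cp^{\beta+1}$.

\emph{(c) The case $\E X_0^3\ne0$.}
The weights $a_r=N^{-H}h(r,N)$ satisfy $0\le a_r\le CN^{-\half}$ and $\sum a_r^2\le C$, and $a_r\ge cN^{-\half}$ for $0\le r\le N/2$. Thus $\sum a_r^3$ has exact order $N^{-\half}$, and
\[ \E\exp\big(\mathrm iN^{-H}\SH(N)\big)=\exp\Big(-\half\sum a_r^2-\frac{\mathrm i}6\,\E X_0^3\sum a_r^3+O(N^{-1})\Big). \]
So $|\E\sin(N^{-H}\SH(N))|\ge cN^{-\half}$ for large $N$, while $\E\sin(N^{-H}\WH(N))=0$. The claim follows because the sine is $1$-Lipschitz.
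\end{proof}

Theorems~\ref{th:upper} and \ref{th:lower} determine the best rate for simple RWs up to a constant factor. We have not identified the best constant, and the matching lower bound is proved only for bounded steps.

\end{document}
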